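\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ball}{ball}

\title{Approximating Multiplicatively Weighted Voronoi Diagrams:\\ Optimal Size and Optimal Construction Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n$ sites in $\R^d$, $d\ge2$, carry positive weights. An approximate Multiplicatively Weighted Voronoi Diagram cuts space into cubes and differences of cubes, and labels each cell with one site whose weighted distance is within a factor $1+\eps$ of the minimum throughout the cell.

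We show that the worst-case size of such a diagram is $\Theta_d(n/\eps^{d-1})$ for every $\eps\in(0,1]$, where the subscript hides only factors $\Theta(1)^d$. A deterministic algorithm builds it in $O_d(n\log n+n/\eps^{d-1})$ time, and point location takes $O(d(d+\log n+\log\log(2/\eps)))$ time. The best previously stated size bound is larger by a factor $\log(1/\eps)$, which was claimed to be necessary; our result refutes that claim. The best previously stated construction time was $O(n\log(n)/\eps^{3(d+1)/2})$ for fixed $d$. Our bounds are new and tight also for unit weights.

The algorithm passes lists of candidate sites down a QuadTree and prunes them in the space of the gradients of the logarithmic distances. A single charging argument bounds the total length of the lists, and with it both size and time.
\end{abstract}

\section{Introduction}

Voronoi Diagrams turn proximity questions into point location. For sites $s_1,\dots,s_n\in\R^d$ with weights $w_i>0$, the Multiplicatively Weighted Voronoi Diagram (MWVD) assigns a point $x$ to a site that minimizes $f_i(x)=\nm{x-s_i}/w_i$. Its regions can be disconnected, and its size can be quadratic already in the plane~\cite{AE84}. This makes approximation attractive.

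\paragraph{Cube-based Approximate Voronoi Diagrams.}
Har-Peled~\cite{HP01} introduced approximate diagrams whose cells come from a compressed QuadTree. We call a subdivision of $\R^d$ an \emph{$\eps$-AMWVD} if every cell has one label $i$ with $f_i(x)\le(1+\eps)\min_kf_k(x)$ for all its points $x$. It is \emph{cube-based} if each cell is a cube or the difference of two cubes, except for one outer cell that is the complement of a cube. For unit weights we speak of an $\eps$-AVD. As in~\cite{GSW24}, the notations $O_d,\Omega_d,\Theta_d$ hide factors $\Theta(1)^d$, while $O_D,\Omega_D$ hide factors $d^{\pm O(d)}$. Plain $O$ hides absolute constants only.

For unit weights, the known size bounds are $\Omega_D(n/\eps^{d-1})$ and $O_D(n\log(1/\eps)/\eps^{d-1})$, due to Arya, Malamatos and Mount~\cite{AM02,AMM09}. For general weights, Har-Peled and Kumar~\cite{HK15} gave the first diagram of near-linear size. Gudmundsson, Seybold and Wong~\cite{GSW24} state size $O_d(n\log(1/\eps)/\eps^{d-1})$, construction time $O_D(n\log(n)/\eps^{3(d+1)/2})$, and query time $O(d\log n+d^2\log(1/\eps))$. They also state a matching lower bound on the size, and they leave the optimal size for unit weights open.

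\paragraph{Contribution and Paper Organization.}
We determine the optimal size, with and without weights, and attain it in optimal time. See Table~\ref{tab}.

In Section~\ref{sec:small} we construct a cube-based $\eps$-AMWVD with $O_d(n/\eps^{d-1})$ cells. The saving rests on the identity
\begin{equation}\label{eq:grad}
\nm{\nabla\ln f_k(x)-\nabla\ln f_l(x)}=\frac{\nm{s_k-s_l}}{\nm{x-s_k}\,\nm{x-s_l}},
\end{equation}
in which the weights do not appear. At distance $R$ from two sites that are one unit apart, cubes of diameter about $\eps R^2$ separate their regions well enough. The costs of the dyadic ranges of $R$ then decay geometrically. Most of our work is to preserve this decay when many sites of very different weights interact.

In Section~\ref{sec:lower} we prove that $\Omega_d(n/\eps^{d-1})$ cells are needed for unit weights, for all $d\ge2$ and all $\eps\in(0,1]$. This answers the question of~\cite{GSW24}.

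In Section~\ref{sec:fast} we implement the construction in $O_d(n\log n+n/\eps^{d-1})$ time, for arbitrary weights and arbitrary spread. The first term pays for one compressed QuadTree on the sites, and the second is the worst-case output size. Point location takes $O(d(d+\log n+\log\log(2/\eps)))$ time; we do not claim that this last bound is optimal.

Our upper bound contradicts the lower bound stated in~\cite{GSW24}. Appendix~\ref{app:related} locates the error and credits the ideas we build on. It also describes a gap in the upper bound proof of~\cite{GSW24}. We use no result of that paper.

\begin{table}[tb]\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l|l}\hline
Diagram&Source&Size&Construction time\\\hline
$\eps$-AVD&\cite{AM02}&$O_D(n/\eps^d)$&\\
$\eps$-AVD&\cite{AMM09}&$O_D(n\log(1/\eps)/\eps^{d-1})$&\\
$\eps$-AMWVD&\cite{HK15}&$O_D\big(\frac{n\log^{d+2}n}{\eps^{2d+2}}+\frac n{\eps^{d(d+1)}}\big)$&$O_D\big(\frac{n\log^{2d+3}n}{\eps^{2d+2}}+\frac n{\eps^{d(d+1)}}\big)$\\
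$\eps$-AMWVD&\cite{GSW24}, as stated&$O_d(n\log(1/\eps)/\eps^{d-1})$&$O_D(n\log(n)/\eps^{3(d+1)/2})$\\\hline
both&this paper&$\Theta_d(n/\eps^{d-1})$&$O_d(n\log n+n/\eps^{d-1})$\\\hline
\end{tabular}
\caption{Cube-based diagrams with one site per cell. Times are listed for the weighted constructions.}\label{tab}
\end{table}

\section{Preliminaries}

Throughout, $d\ge2$ and $\eps\in(0,1]$. We fix
\[M=1000,\qquad \eta=10^{-9}\eps,\]
and make no attempt to optimize constants. Of coinciding sites we keep a heaviest one, so all sites are distinct. Ties are broken by index.

A \emph{canonical cube} is a product $\prod_{i}[2^\ell x_i,2^\ell(x_i+1))$ with integers $\ell,x_1,\dots,x_d$. A cube $Q$ has a center $z=z_Q$ and a \emph{radius} $h=h_Q$, which is half its diameter. If $Q'\subseteq Q$, then $\nm{z'-z}\le h-h'$. The volume of $Q$ is $(2h/\sqrt d)^d$, and the unit ball has volume $\kappa_d=\Theta_d(d^{-d/2})$. Comparing volumes gives the following facts, which we call \emph{packing}. For $t\ge1$, a ball of radius $th$ meets $O(t)^d$ canonical cubes of radius $h$, contains $O(t)^d$ points at pairwise distance at least $h$, and can be cut into $O(t)^d$ pieces of diameter at most $h$.

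We use the usual model for compressed QuadTrees~\cite[Chapter~2]{HP11}. It is a real RAM with unit-cost roots, logarithms, powers of two and floor, in which the smallest canonical cube containing two points is found in $O(d)$ time. The compressed QuadTree $T$ of the sites has $O(n)$ nodes and is built in $O_d(n\log n)$ time. Its leaves are the sites, regarded as having radius $0$. Each inner node has at least two children and is the smallest canonical cube containing its sites.

We translate and scale so that all sites are within distance $\eta$ of the center of $Q_0=[0,1)^d$. A heaviest site is then a $(1+5\eta)$-approximate nearest neighbor of every point outside $Q_0$, and we give it to the outer cell.

\subsection{Slopes and Anchors}

Put $\varphi_k=\ln f_k$. It suffices to label with an additive error of at most $250\eta\le\ln(1+\eps)$ in the functions $\varphi_k$. For a point $z$, write $R_k=\nm{z-s_k}$ and $g_k=\nabla\varphi_k(z)=(z-s_k)/R_k^2$. Expanding $\nm{g_k-g_l}^2$ gives~\eqref{eq:grad}. The next lemma linearizes $\varphi_k-\varphi_l$ with an error that is small relative to $\nm{g_k-g_l}$, however close the two sites are. Both lemmas of this section are proved in Appendix~\ref{app:geom}.

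\begin{lemma}[Linearization]\label{lem:lin}
If $\theta\le1/10$ and $\nm\xi\le\theta\min(R_k,R_l)$, then
\[\big|(\varphi_k-\varphi_l)(z+\xi)-(\varphi_k-\varphi_l)(z)-\ip{\xi,g_k-g_l}\big|\le4\theta\nm\xi\,\nm{g_k-g_l}.\]
\end{lemma}

For a canonical cube $Q$, let $N(Q)$ be the set of sites that lie in canonical cubes of radius $h$ whose center is within distance $(M+1)h$ of $z$. These sites are \emph{near} $Q$ and satisfy $R_k\le(M+2)h$. All others are \emph{far} and satisfy $R_k>Mh$. The bound $\nm{z'-z}\le h-h'$, applied also to the cubes around a site, shows $N(Q')\subseteq N(Q)$ for $Q'\subseteq Q$.

The \emph{slope} of a far site is $p_k=hg_k$, and its \emph{steepness} is $y_k=\nm{p_k}=h/R_k<1/M$. The site is \emph{flat} if $y_k\le\eta$. For far sites $k,l$ and $x\in Q$, Lemma~\ref{lem:lin} gives
\begin{equation}\label{eq:osc}
|(\varphi_k-\varphi_l)(x)-(\varphi_k-\varphi_l)(z)|\le1.01\nm{p_k-p_l}.
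\end{equation}
Clearly also $|\varphi_k(x)-\varphi_k(z)|\le2y_k$. For a canonical cube $Q'\subsetneq Q$ we have $h'\le h/2$ and $R'_k\ge0.999R_k$. Hence, by~\eqref{eq:grad},
\begin{equation}\label{eq:halve}
y_k\ge1.99\,y_k',\qquad\nm{p_k-p_l}\ge1.99\,\nm{p'_k-p'_l}.
\end{equation}

Our charging arguments use the following property of the greedy permutation~\cite{Gon85}. It is needed only in the analysis.

\begin{lemma}[Anchors]\label{lem:anchor}
There are fewer than $n$ pairs $(c,\sigma)\in\R^d\times\R_{>0}$, called \emph{anchors}, with the following property. For any two sites $s_k,s_l$ at distance $\ell>0$, some anchor has $\ell/4\le\sigma\le3\ell/2$ and $\nm{c-s_k}\le5\ell/4$.
\end{lemma}

\section{Small Approximate Voronoi Diagrams using Candidate Lists}\label{sec:small}

The algorithm visits a tree of canonical cubes with root $Q_0$, in which every cube is a proper subset of its parent and siblings are disjoint. Each visited cube $Q$ has a list $L(Q)$ of far sites that stands in for all its far sites. The root has no far sites, and its list is empty.

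To keep lists short, we merge sites of almost equal slope. The errors of repeated merges must not pile up, so we pay them from an allowance that grows as a site gets flatter. Define
\[b(y)=\frac{100\eta^2}{\eta+y},\qquad\tau(y)=\frac{\eta^2}y,\qquad v_k=\varphi_k(z)-b(y_k).\]
We call $v_k$ the \emph{value} of the far site $k$ at $Q$. Note that $b(y)\le100\min(\eta,\tau(y))$ and
\begin{equation}\label{eq:gain}
b(y)-b(1.9y)=\frac{90\eta^2y}{(\eta+y)(\eta+1.9y)}\ge15\min(y,\tau(y)).
\end{equation}
We say that $l$ \emph{beats} $k\ne l$ if $v_l+5\nm{p_k-p_l}\le v_k$. This relation is transitive. It is acyclic because distinct sites have distinct slopes.

The list of a cube $Q$ with parent $P$ is obtained in three steps. All slopes and values refer to $Q$.
\begin{description}
\item[Collect.] Group the sites of $N(P)\setminus N(Q)$ by canonical cubes of the largest radius that is at most $\eta^2h$. Let $L_0$ consist of $L(P)$ and a heaviest site from each group.
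\item[Thin.] Of the flat sites in $L_0$, keep only one that minimizes $v_k+7y_k$. Scan the other sites by increasing value, and keep $k$ unless a non-flat site $l$ with $\nm{p_k-p_l}\le\tau(y_k)$ has been kept. Call the result $L_1$.
\item[Prune.] Choose $L(Q)\subseteq L_1$ so that every discarded site is beaten by a site of $L(Q)$, and $v_i\le v_k+7\nm{p_i-p_k}$ for all $i\in L(Q)$ and $k\in L_1$.
\end{description}
Discarding all beaten sites is one valid way to prune. The gap between $5$ and $7$ permits a faster one in Section~\ref{sec:fast}.

\begin{lemma}[List invariants]\label{lem:list}
Every visited cube $Q$ satisfies the following.
\begin{enumerate}
\item[(L1)] For each far $k$, some $l\in L(Q)$ has $v_l+5\nm{p_k-p_l}\le\varphi_k(z)$. This $l$ satisfies $\varphi_l\le\varphi_k+100\eta$ on $Q$.
\item[(L2)] For each $i\in L(Q)$ and each far $k$, we have $\varphi_i(z)\le\varphi_k(z)+7\nm{p_i-p_k}+b(y_i)$.
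\item[(L3)] At most one site of $L(Q)$ is flat. Any two non-flat sites $i,j\in L(Q)$ have $\nm{p_i-p_j}>\tau(\max(y_i,y_j))$. For $t\ge1$, only $O_d(t^{2d})$ sites of $L(Q)$ have steepness at most $t\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction; the root is trivial. Let $k$ be far from $Q$. We first find $k_0\in L_0$ with
\begin{equation}\label{eq:collect}
\varphi_{k_0}(z)-b(1.9y_{k_0})+7\nm{p_k-p_{k_0}}\le\varphi_k(z).
\end{equation}
If $k$ is far from $P$, take $k_0$ from (L1) at $P$. Writing a superscript for quantities at $P$, \eqref{eq:osc} gives
\[\varphi_{k_0}(z)-\varphi_k(z)\le b(y^P_{k_0})-3.99\nm{p^P_k-p^P_{k_0}},\]
and~\eqref{eq:halve} yields~\eqref{eq:collect}. Otherwise let $k_0$ be the site collected from the group of $k$. It is at least as heavy as $k$ and within distance $2\eta^2h$ of it. Thus
\[\varphi_{k_0}(z)-\varphi_k(z)+7\nm{p_k-p_{k_0}}\le2\eta^2/M+14\eta^2/M^2\le\eta^2\le b(1.9y_{k_0}).\]

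Next, some $k_1\in L_1$ has $v_{k_1}+7\nm{p_{k_0}-p_{k_1}}\le v_{k_0}+15\min(y_{k_0},\tau(y_{k_0}))$. For flat $k_0$, take the flat site that was kept; the left side is at most $v_{k_1}+7y_{k_1}+7y_{k_0}\le v_{k_0}+14y_{k_0}$. For non-flat $k_0$, take $k_0$ itself or the site that caused its rejection. Combining this with~\eqref{eq:gain} and~\eqref{eq:collect} gives
\[v_{k_1}+7\nm{p_k-p_{k_1}}\le\varphi_k(z).\]
Now $k_1$ survives or is beaten by a survivor, which proves the first part of (L1). The second part follows from~\eqref{eq:osc}. Every survivor $i$ has $v_i\le v_{k_1}+7\nm{p_i-p_{k_1}}\le\varphi_k(z)+7\nm{p_i-p_k}$, which is (L2). The first two parts of (L3) are enforced by thinning. For the third, apply packing to points at pairwise distance at least $\eta/t$ in a ball of radius $t\eta$.
\end{proof}

\subsection{From Candidate Lists to Cells}\label{sec:rules}

Call $Q$ \emph{clear} if $N(Q)=\emptyset$, and \emph{crowded} otherwise. To \emph{split} $Q$ means to visit its $2^d$ subcubes of half the radius.

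\emph{Clear cubes.} If $|L(Q)|=1$, or if all sites of $L(Q)$ have steepness at most $2\eta$, then $Q$ becomes a cell and is labeled with any site of $L(Q)$. Otherwise we split $Q$.

\emph{Crowded cubes.} If $L(Q)$ has a non-flat site, we split $Q$. Otherwise $L(Q)$ is empty or consists of one flat site $j$. Let $a$ be the heaviest site of $N(Q)$, and let $\delta$ be the diameter of the bounding box of $N(Q)$. Put $r^*=w_af_j(z)$, or $r^*=\infty$ if the list is empty. Roughly, $r^*$ is the distance from $s_a$ at which $a$ ties with $j$. Define a radius and a label by
\[(r,\text{label})=\begin{cases}(\delta/\eta,\ a)&\text{if }r^*\ge(M+3)h,\\(\max(\delta/\eta,r^*),\ j)&\text{otherwise.}\end{cases}\]
If $r>h/4$, we split $Q$. Otherwise we \emph{shrink} $Q$. Let $h'\in[r,2r)$ be a radius of canonical cubes. The children of $Q$ are its canonical subcubes of radius $h'$ that meet $\ball(s_a,r)$; if $r=0$, there are none. The rest of $Q$ receives the label. A compressed QuadTree on the $O_d(1)$ children cuts this rest into $O_d(1)$ cubes and differences of two cubes.

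\begin{lemma}\label{lem:correct}
Every label has additive error at most $250\eta$ on its cell.
\end{lemma}

\begin{proof}
Let $Q$ be clear with label $i$. For any site $k$, (L1) gives $l\in L(Q)$ with $\varphi_l\le\varphi_k+100\eta$ on $Q$. If $l\ne i$, then $\nm{p_i-p_l}\le4\eta$. So $\varphi_i\le\varphi_l+133\eta$ on $Q$, by (L2) and~\eqref{eq:osc}.

Let $Q$ be shrunk and let $x$ lie in the rest, so that $\nm{x-s_a}\ge r\ge\delta/\eta$. Then $\varphi_a(x)\le\varphi_k(x)+2\eta$ for near $k$. By (L1), $\varphi_j(x)\le\varphi_k(x)+100\eta$ for far $k$, and there are no far sites if the list is empty. It remains to compare $a$ with $j$, for which we use $|\varphi_j(x)-\varphi_j(z)|\le2\eta$. If $r^*\ge(M+3)h$, then $\nm{x-s_a}\le r^*$, so $\varphi_a(x)\le\varphi_j(z)$. Otherwise $\nm{x-s_a}\ge r^*$, so $\varphi_j(z)\le\varphi_a(x)$. In both cases the error is at most $102\eta$.
\end{proof}

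Shrinking skips the scales at which nothing happens. This gives the following bound, proved in Appendix~\ref{app:crowded}.

\begin{lemma}\label{lem:crowded}
The algorithm visits $O_d(n\log(1/\eta))$ crowded cubes. Every child $Q'$ of a shrunk cube $Q$ has $N(Q')=N(Q)$.
\end{lemma}

Below a clear cube no sites are collected, so by~\eqref{eq:halve} the recursion ends after $O(\log(1/\eta))$ further levels. In particular, the algorithm terminates.

\subsection{Bounding the Total Length of the Lists}

\begin{definition}[Records]
Order each list by increasing steepness. A \emph{record} is a pair $(Q,i)$ such that $i\in L(Q)$, $y_i>2\eta$, and $i$ is not the first site of $L(Q)$. Its \emph{rival} is the earlier site $j\in L(Q)$ that minimizes $\lambda=\nm{p_i-p_j}$. Its \emph{cost} is $(y_i/\eta)^{(d-1)/2}$. Let $W(Q)$ be the total cost of the records of $Q$.
\end{definition}

For a record we abbreviate $y=y_i$ and $R=R_i$, and we put $\mu=\lambda/y$. Then $R_j\ge R$, and~\eqref{eq:grad} gives $\mu=\nm{s_i-s_j}/R_j$. Moreover,
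\begin{equation}\label{eq:lambda}
\tau(y)\le\lambda\le2y,\qquad\text{that is,}\qquad(\eta/y)^2\le\mu\le2.
\end{equation}
The lower bound is (L3) if $j$ is not flat, and follows from $\lambda\ge y-\eta>\eta$ otherwise.

A count of the records would suffice for the size bound. The larger cost will also pay for the running time and the search structure.

\begin{lemma}[Main Lemma]\label{lem:main}
Summed over all visited cubes, $\sum_QW(Q)=O_d(n/\eta^{d-1})$.
\end{lemma}

\begin{proof}
We assign records to at most $2n$ anchors $(c,\sigma)$ in such a way that
\begin{equation}\label{eq:assign}
\mu R/20\le\sigma\le20\mu R\qquad\text{and}\qquad\nm{s_i-c}\le20\mu R.
\end{equation}
If $R_j\le10R$, then $\mu R\le\nm{s_i-s_j}\le10\mu R$, and Lemma~\ref{lem:anchor} provides the anchor. Call a record \emph{remote} if $R_j>10R$. Then $0.9\le\mu\le1.1$.

\emph{Remote records of crowded cubes} are counted directly. In one cube, those with $y\in(y_0/2,y_0]$ have slopes of norm at most $y_0$ and pairwise distance at least $0.45y_0$, by the choice of rivals. So there are $O_d(1)$ of them. Summing over powers of two $y_0\le1$ gives cost $O_d(\eta^{-(d-1)/2})$ per cube. By Lemma~\ref{lem:crowded}, the total is within the bound.

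\emph{Remote records of clear cubes} get one new anchor per site. Suppose that $(Q,i)$ and $(Q',i)$ are two such records with $R'\ge10R$, and let $j$ be the rival of the first. The error terms in (L2) are at most $14/M+100\eta<0.02$, so $f_j(z)\le1.1R/w_i$. Also
\[\nm{z'-s_j}\le R_j+R+R'\le R_j\Big(1+\frac{R+R'}{10R}\Big)\le0.21\,R_jR'/R.\]
Hence $f_j(z')<R'/(4w_i)=f_i(z')/4$. Since $Q'$ is clear, $j$ is far from it, and this contradicts (L2) at $Q'$. Thus the values $R$ of all such records of $i$ agree within a factor $10$. The anchor $(s_i,R)$, with $R$ taken from any one of them, satisfies~\eqref{eq:assign} for all of them.

\begin{claim}\label{cl:class}
Fix an anchor and powers of two $\mu_0,y_0$. Only $O_d(y_0^{-(d-1)})$ records assigned to this anchor have $\mu\in(\mu_0/2,\mu_0]$ and $y\in(y_0/2,y_0]$.
\end{claim}

We prove the claim below. By~\eqref{eq:lambda}, only $\mu_0\le2$ and $y_0\ge\eta/\sqrt{\mu_0}$ occur. The cost assigned to one anchor is therefore, up to a factor $O_d(1)$, at most
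\[\sum_{\mu_0\le2}\ \sum_{y_0\ge\eta/\sqrt{\mu_0}}(y_0\eta)^{-(d-1)/2}=O\Big(\eta^{-(d-1)}\sum_{\mu_0\le2}\mu_0^{(d-1)/4}\Big)=O_d(\eta^{-(d-1)}).\]
Both series are geometric because $d\ge2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:class}]
We show that the cubes of these records lie along $O_d(1)$ thin sheets.

By~\eqref{eq:assign}, the numbers $R$, $h=yR$ and $\lambda=\mu y$ are fixed up to absolute constant factors. The site $s_i$ is within $O(\mu R)=O(\lambda R^2/h)$ of $c$, and $z$ is within $O(R)$ of $c$. By packing, the records fall into $O_d(1)$ \emph{batches} of the following kind. There are numbers $h,R_0,\lambda_0$ and a unit vector $u$ such that each record of the batch has a cube of radius $h$ and
\[R_0\le R<2R_0,\qquad\lambda_0\le\lambda<2\lambda_0,\qquad\nm{(p_i-p_j)/\lambda-u}\le0.1,\]
and any two records $(Q,i),(Q',i')$ of the batch have
\[\nm{z-z'}\le R_0/100,\qquad\nm{s_i-s_{i'}}\le\lambda_0R_0^2/(100h).\]

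Fix two such records, and let $j$ be the rival of the first. The sites $i,i',j$ are at distance at least $0.99R_0$ from both $z$ and $z'$. By~\eqref{eq:grad},
\begin{equation}\label{eq:close}
\nm{p_i-p_{i'}}\le0.02\lambda_0,\qquad\nm{p'_i-p'_{i'}}\le0.02\lambda_0,\qquad\nm{p'_i-p'_j}\le1.03\lambda.
\end{equation}
If $Q=Q'$ and $i\ne i'$, the later of these two sites would have a rival at distance less than $\lambda_0$. So the records of a batch have distinct cubes. If $R_0\le2Mh$, there are $O_d(1)$ of them by packing. Assume $R_0>2Mh$. Then $i,i',j$ are far from both cubes.

Let $\Psi=\varphi_{i'}-\varphi_j$. Three applications of (L2), together with~\eqref{eq:lambda} and~\eqref{eq:close}, give
\begin{align*}
\varphi_{i'}(z')-\varphi_j(z')&\le7\cdot1.05\lambda+b(y'_{i'})\le208\lambda,\\
\varphi_i(z)-\varphi_{i'}(z)&\le7\cdot0.02\lambda+b(y_i)\le101\lambda,\\
\varphi_j(z)-\varphi_i(z)&\le7\lambda+b(y_j)\le207\lambda.
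\end{align*}
The first line uses $b(y'_{i'})\le100\lambda'\le200\lambda$. In the last line, either $y_j\ge y_i/2$ and $b(y_j)\le200\tau(y_i)\le200\lambda$, or $\lambda>y_i/2>\eta$ and $b(y_j)\le100\lambda$. Adding up, $\Psi(z')-\Psi(z)\le516\lambda$.

Now suppose that $x\in Q$ and $x+tu\in Q'$ for some $t\ge0$. Then $\xi=z'-z$ satisfies $\nm{\xi-tu}\le2h$. Apply Lemma~\ref{lem:lin} at $z$, with $\theta=1/80$, to the pairs $(i,j)$ and $(i',i)$:
\[\Psi(z')-\Psi(z)\ge\frac\lambda h\big(0.9t-2h-0.05\nm\xi\big)-\frac\lambda h\,0.03\nm\xi\ge\frac\lambda h(0.8t-3h).\]
Thus $t\le650h$.

So every line parallel to $u$ meets the union of the cubes of the batch in a set of diameter at most $650h$. The union lies in a ball of radius $R_0$, and hence has volume at most $650h\,\kappa_{d-1}R_0^{d-1}$. Dividing by $(2h/\sqrt d)^d$ leaves $O_d((R_0/h)^{d-1})=O_d(y_0^{-(d-1)})$ cubes.
\end{proof}

If a clear cube is split, then the last site of its list forms a record, whose cost is at least $1$. Each split or shrunk cube creates $O_d(1)$ children and cells. Lemmas~\ref{lem:correct}, \ref{lem:crowded} and~\ref{lem:main} now give the size bound.

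\begin{theorem}\label{thm:size}
For any $n$ weighted sites in $\R^d$, $d\ge2$, and any $\eps\in(0,1]$, the algorithm visits $O_d(n/\eps^{d-1})$ cubes and returns a cube-based $\eps$-AMWVD with $O_d(n/\eps^{d-1})$ cells.
\end{theorem}

\section{A Matching Lower Bound, Already for Unit Weights}\label{sec:lower}

We follow the volume argument of Arya and Malamatos~\cite{AM02} for a bisector that is oblique to the axes. Measuring boxes in the $\ell_1$-norm avoids a loss of $d^{O(d)}$. A \emph{box} is a product of $d$ intervals, which may be unbounded.

\begin{theorem}\label{thm:lower}
For all $d\ge2$, $n\ge2$ and $\eps\in(0,1]$, there are $n$ sites of unit weight such that every $\eps$-AVD whose cells are boxes or differences of two boxes has $\Omega_d(n/\eps^{d-1})$ cells.
\end{theorem}

\begin{proof}
Each site is the only valid label at its own location, so $n$ cells are needed. This settles the case $\eps>1/100$. Let $\eps\le1/100$. A difference of two boxes is a union of at most $2d$ boxes, so we may assume that all cells are boxes.

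Consider the two sites $\pm u$, where $u=(1,\dots,1)/\sqrt d$. If $\nm x\le2$ and $\ip{x,u}\ge7\eps$, then
\[\frac{\nm{x+u}^2}{\nm{x-u}^2}=1+\frac{4\ip{x,u}}{\nm{x-u}^2}\ge1+\frac{28\eps}9>(1+\eps)^2,\]
so $x$ has label $u$. Symmetrically, $x$ has label $-u$ if $\nm x\le2$ and $\ip{x,u}\le-7\eps$. The slab
\[Z=\{x:\nm x\le1,\ 7\eps\le\ip{x,u}\le8\eps\}\]
has volume at least $\eps\kappa_{d-1}2^{-(d-1)}=\Omega_d(\eps d^{-d/2})$.

A cell that contains $x,x'\in Z$ has label $u$. It also contains their coordinatewise minimum $m$, and $\nm m\le\sqrt2$. Therefore
\[-7\eps<\ip{m,u}=\frac{\ip{x+x',u}}2-\frac{\nm{x-x'}_1}{2\sqrt d}\le8\eps-\frac{\nm{x-x'}_1}{2\sqrt d}.\]
The part of $Z$ in one cell thus lies in an $\ell_1$-ball of radius $30\eps\sqrt d$. Its volume is at most $(60\eps\sqrt d)^d/d!=O_d(\eps^dd^{-d/2})$. Hence $\Omega_d(\eps^{-(d-1)})$ cells have label $u$.

Finally, take $\lfloor n/2\rfloor$ translates of the pair at mutual distance at least $100$, and one more distant site if $n$ is odd. Within distance $2$ of the midpoint of a pair, only its own two sites are valid labels. So the bounds for the pairs add up.
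\end{proof}

\section{Fast Candidate Lists: Computing the Diagram Efficiently}\label{sec:fast}

We now show that the work done at a cube $Q$ is proportional to $W(Q)$, apart from lower-order work at crowded cubes.

\subsection{Construction: Buckets in Slope Space}

\begin{lemma}\label{lem:prune}
Let $Y\ge2$, and suppose that the $m$ sites of $L_0$ have steepness at most $Y\eta$. Then thinning and pruning take $O_d(1+m\log(m+1)\log Y)$ time.
\end{lemma}

\begin{proof}
There are $O(\log Y)$ radii $\rho$ of canonical cubes in $[\eta/(10Y),\eta Y]$. For each of them we store the kept non-flat sites in \emph{buckets}, according to the canonical cube of radius $\rho$ that contains their slope. The non-empty buckets are held in a balanced search tree. Sites arrive by increasing value, so the first site of a bucket, its \emph{leader}, has the least value in it.

To decide whether to keep $k$, use the radius $\rho\in(\tau(y_k)/2,\tau(y_k)]$ and inspect the $O_d(1)$ buckets that meet $\ball(p_k,\tau(y_k))$. Their sites have steepness $O(y_k)$, since $\tau(y_k)<y_k$. Their slopes therefore have pairwise distance $\Omega(\tau(y_k))$, and there are $O_d(1)$ of them.

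To prune, test each non-flat $i\in L_1$, for every $\rho$, against the leaders of the buckets that meet $\ball(p_i,10\rho)$. Test the flat site against all others, and all others against it. Discard every site that is beaten in one of its tests. As beating is transitive and acyclic, each discarded site is beaten by a survivor.

Let $i$ survive, let $k\in L_1\setminus\{i\}$, and put $D=\nm{p_i-p_k}$. If $i$ or $k$ is flat, the direct test gives $v_i<v_k+5D$. Otherwise $\eta/Y<D\le2\eta Y$, so one of our radii has $D/10\le\rho<D/5$. The leader $l$ of the bucket of $k$ has $\nm{p_l-p_k}<0.4D$, so $l\ne i$. Since $i$ was tested against $l$, we get $v_i<v_l+5\cdot1.4D\le v_k+7D$.
\end{proof}

\begin{lemma}\label{lem:overhead}
For every visited cube $P$ and every $Y\ge2$, we have $|L(P)|\log^2Y=O_d(\sqrt Y+W(P))$.
\end{lemma}

\begin{proof}
Put $t=2Y^{1/(8d)}$. By (L3), only $O_d(Y^{1/4})$ sites have steepness at most $t\eta$. Together with the first site of the list, they contribute $O_d(\sqrt Y)$. Every other site forms a record of cost at least $t^{(d-1)/2}\ge Y^{1/32}=\Omega(\log^2Y)$.
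\end{proof}

\begin{theorem}\label{thm:time}
Given $T$, the diagram of Theorem~\ref{thm:size} can be computed in $O_d(n/\eps^{d-1})$ time.
\end{theorem}

\begin{proof}
\emph{Children of a clear cube $P$.} Let $Y(P)>2$ be the largest value of $y_i/\eta$ in $L(P)$. For each child we have $L_0=L(P)$, and $\log|L(P)|=O(d\log Y(P))$ by (L3). By Lemmas~\ref{lem:prune} and~\ref{lem:overhead}, all children are processed in $O_d(\sqrt{Y(P)}+W(P))$ time. This is $O_d(W(P))$, because the last record of $P$ costs at least $\sqrt{Y(P)}$.

\emph{Near sites.} Store at each node of $T$ its heaviest site and its bounding box. We represent $N(P)$ by $O_d(1)$ nodes of $T$, one for each non-empty cube in its definition. This yields $a$ and $\delta$ in $O_d(1)$ time. To \emph{expand} a set of nodes to radius $\rho$, repeatedly replace a node of radius larger than $\rho$ by its children. The result has one node per non-empty canonical cube of radius $\rho$, and the time is $O_d(1)$ per resulting node.

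For a child $Q$ of a crowded cube $P$, expand $N(P)$ to radius $h=h_Q$. This gives $O_d(1)$ nodes; if $P$ is shrunk, the reason is $\delta\le h$. Select those that form $N(Q)$, and expand the others to the radius used in \textbf{Collect}. By Lemma~\ref{lem:crowded}, the second expansion occurs only if $P$ is split. A node replaced in it has radius in $(\eta^2h,h]$ and lies within distance $O(h)$ of $Q$. By packing, this happens to a fixed node for $O_d(\log(1/\eta))$ cubes $Q$. So $O_d(n\log(1/\eta))$ sites are collected in total, in time proportional to this bound.

\emph{Children of a crowded cube $P$.} Take $Y=1/\eta$. By (L3) and packing, $|L_0|=O_d(\eta^{-2d})$. Lemmas~\ref{lem:prune} and~\ref{lem:overhead} bound the time by $O_d(\eta^{-1/2}+W(P))$, plus $O_d(\log^2(1/\eta))$ per collected site.

By Lemmas~\ref{lem:crowded} and~\ref{lem:main}, the total time is
\[O_d\big(n/\eta^{d-1}+n\eta^{-1/2}\log(1/\eta)+n\log^3(1/\eta)\big)=O_d(n/\eps^{d-1}).\qedhere\]
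\end{proof}

\subsection{Point Location: Skipping Levels}

\begin{lemma}\label{lem:query}
With $O_d(n/\eps^{d-1})$ additional time and space, the cell containing a query point can be found in $O(d(d+\log n+\log\log(2/\eps)))$ time.
\end{lemma}

\begin{proof}
The maximal clear cubes and the cells cut from shrunk cubes partition $Q_0$ into $O_d(n\log(1/\eta))$ parts. Each part consists of at most two intervals of the $z$-order, and a depth-first traversal lists these intervals in sorted order. Comparing a point with a canonical cube in $z$-order takes $O(d)$ time. So binary search finds the part containing the query within the stated bound.

For each split clear cube $P$, let $k=\max(1,\lfloor\frac14\log_2Y(P)\rfloor)$. Store an array indexed by the canonical subcubes $k$ levels below $P$. An entry points to that subcube if it was visited, and otherwise to the cell that contains it. The array has size $2^{kd}\le2^d+Y(P)^{(d-1)/2}\le2^d+W(P)$, so Lemma~\ref{lem:main} pays for all arrays.

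A lookup takes $O(d)$ time. By~\eqref{eq:halve}, it reaches a cell or a split cube $P'$ with $Y(P')\le Y(P)/1.99^k$. Since $k\ge\frac18\log_2Y(P)$, we get $\log Y(P')\le0.9\log Y(P)$. Split cubes have $2<Y\le1/\eta$, so $O(\log\log(1/\eta))$ lookups suffice.
\end{proof}

Theorems~\ref{thm:size}, \ref{thm:lower} and~\ref{thm:time} and Lemma~\ref{lem:query} combine into our main result.

\begin{corollary}
Let $d\ge2$ and $\eps\in(0,1]$. For any $n\ge2$ weighted sites in $\R^d$, a cube-based $\eps$-AMWVD of size $O_d(n/\eps^{d-1})$ can be computed deterministically in $O_d(n\log n+n/\eps^{d-1})$ time. It supports point location in $O(d(d+\log n+\log\log(2/\eps)))$ time. The size is worst-case optimal up to a factor $O(1)^d$, even for unit weights.
\end{corollary}

The term $n/\eps^{d-1}$ in the running time is needed to write the output. The term $n\log n$ is optimal relative to sorting: for sites on a line parallel to an axis, a traversal of the output tree along that line lists them in sorted order.

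\appendix

\section{Related Work on $\eps$-AVDs and Weighted Nearest Neighbors}\label{app:related}

Several of our ingredients have predecessors. For unit weights, Arya and Malamatos~\cite{AM02} reach size $O_D(n/\eps^d)$ with cubes that grow faster than their distance from a pair of clusters. Refining only along bisectors, and charging cubes to pairs of clusters, are from~\cite{AMM09}. Comparing a site only with heavier sites is the idea behind the cores of~\cite{GSW24}; our choice of rivals is a local analogue. Filtering candidate sites down a spatial tree is a known technique, used for example in~\cite{KMN02}. What we add is the pruning in slope space with a growing allowance, and the bound of Lemma~\ref{lem:main}.

If no cube-based subdivision with one site per cell is required, less space suffices. For fixed $d$, Abdelkader et al.~\cite{AAFM19} answer weighted approximate nearest-neighbor queries in $O(\log(n/\eps))$ time with $O(n\log(1/\eps)/\eps^{d/2})$ space; they do not bound the construction time. For unweighted sites in spaces of doubling dimension $\Delta$, Arya et al.~\cite{AMVX26} obtain covers by $2^{O(\Delta)}n\eps^{-\Delta}\log(1/\eps)$ cells with one site each.

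\paragraph{The lower bound of~\cite{GSW24}.}
Section~4 of that paper states that a two-site instance needs $\Omega_d(\log(1/\eps)/\eps^{d-1})$ boxes. Theorem~\ref{thm:size} with $n=2$ shows that this fails for every fixed $d\ge2$ as $\eps\to0$. The proof considers the Apollonian balls with weight ratios $\gamma=(1+\eps)^3$, $(1+\eps)^2$ and $1+\eps$. It asserts that their farthest distances $t^\dagger$ from the lighter site differ by successive factors $1+\eps$. However, $t^\dagger=\nm{s_1-s_2}/(\gamma-1)$, so these distances tend to the proportion $\frac13:\frac12:1$. By~\eqref{eq:grad}, the zone in which both labels are valid has thickness of order $\eps R^2$ at distance $R$ from the sites. The proof uses thickness of order $\eps R$.

\paragraph{The upper bound of~\cite{GSW24}.}
That construction replaces each weight ratio below $1+\eps_S$ by $1+\eps_S$. It labels a point with the first site whose core contains it, and with the last site if there is none. The resulting errors can accumulate along a chain of sites. For example, take $s_i=ie_1$ with equal weights, ordered by index. For $i<n$, the core of $s_i$ lies within distance $1/\eps_S$ of $s_i$. The point $s_1+(10/\eps_S)e_2$ is far from all these cores and receives the label $n$, which is invalid once $n>30/\eps_S$. The upper bounds stated in the main result of~\cite{GSW24} are nevertheless true, since they follow from ours.

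\section{Proofs of the Geometric Lemmas}\label{app:geom}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Expanding $\nm{z+\xi-s_k}^2/R_k^2$ gives $\varphi_k(z+\xi)-\varphi_k(z)=\Phi(g_k)$, where
\[\Phi(g)=\tfrac12\ln\big(1+2\ip{\xi,g}+\nm\xi^2\nm g^2\big).\]
The same holds for $l$. On the segment from $g_l$ to $g_k$ we have $\nm\xi\,\nm g\le\theta$, and therefore
\[\nm{\nabla\Phi(g)-\xi}=\frac{\big\lVert\,\nm\xi^2g-(2\ip{\xi,g}+\nm\xi^2\nm g^2)\,\xi\,\big\rVert}{1+2\ip{\xi,g}+\nm\xi^2\nm g^2}\le\frac{3\theta+\theta^2}{(1-\theta)^2}\nm\xi\le4\theta\nm\xi.\]
Integrate along the segment.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
Order the sites so that each one is farthest from the set of its predecessors. Every site $c$ after the first gives an anchor $(c,\sigma)$, where $\sigma$ is its distance from that set. These distances do not increase along the order.

Consider the prefix that consists of the first site and all sites with $\sigma\ge\ell/4$. Every site is within distance less than $\ell/4$ of the prefix. So the prefix has members that close to $s_k$ and to $s_l$. They are distinct and at most $3\ell/2$ apart. The later one has $\ell/4\le\sigma\le3\ell/2$ and is within $5\ell/4$ of $s_k$.
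\end{proof}

\section{Proof of the Bound on Crowded Cubes}\label{app:crowded}

\begin{proof}[Proof of Lemma~\ref{lem:crowded}]
Let $Q'$ be a child of a shrunk cube $Q$. Every site of $N(Q)$ is within $\delta+r+h'\le3h'$ of $z'$, so $N(Q')=N(Q)$. Thus $a$, $\delta$ and the list are unchanged, and $r^*$ changes by a factor of at most $e^{2\eta}$. We claim that $Q'$ is split. If $r=\delta/\eta$, then the radius computed at $Q'$ is at least $r>h'/2$. Otherwise $r=r^*$, and the new value of $r^*$ lies strictly between $h'/4$ and $(M+3)h'$. This proves the claim.

Let $\mathcal S$ be the set of split cubes that have a crowded child. By the claim, every crowded cube is the root, a child of a cube in $\mathcal S$, or a child of a shrunk cube of one of these two kinds. It suffices to show $|\mathcal S|=O_d(n\log(1/\eta))$. The cubes of $\mathcal S$ are crowded, and by the splitting rule each has one of two types.

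\emph{Type 1: $L(Q)$ has a non-flat site, or $\delta>\eta h/4$.} Put $t=4\sqrt d/\eta$. We find $k\in N(Q)$ and a site $l$ such that $\ell=\nm{s_k-s_l}$ lies in $[h/t,th]$. If $\delta>\eta h/4$, take a farthest pair of $N(Q)$; its distance is between $\delta/\sqrt d$ and $2(M+2)h$. Otherwise let $l\in L(Q)$ be non-flat, so $Mh<R_l<h/\eta$. Let $k$ be near a child of $Q$, so $R_k\le(M+3)h/2$. Then $h\le\ell\le2h/\eta$.

Let $A$ and $A^*$ be the canonical cubes that contain $s_k$ and have radius $h$ and radius in $[\ell,2\ell)$, respectively. They are nested and $O(\log t)$ levels apart. By packing, each $A$ arises from $O_d(1)$ cubes $Q$. By Lemma~\ref{lem:anchor} and packing, there are $O_d(n)$ possibilities for $A^*$.

If $A\supseteq A^*$, or if both cubes contain the same sites, then $A$ is determined by $A^*$ and the difference of the levels. Otherwise, consider the smallest canonical cube that contains $A$ and a site outside $A$. It is a node of $T$, it is contained in $A^*$, and one of its children in $T$ has the same sites as $A$. So $A$ is determined by an edge of $T$ and one of $O(\log t)$ levels. In total there are $O_d(n\log t)=O_d(n\log(1/\eta))$ cubes of Type~1.

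\emph{Type 2: $L(Q)=\{j\}$ with $j$ flat, and $h/4<r^*<(M+3)h$.} Suppose that $Q$ and $Q'$ have Type~2, that they have the same heaviest near site $a$, and that $h'\ge10Mh$. Since $R_j\ge h/\eta$,
\[w_j=\frac{w_aR_j}{r^*}\ge\frac{w_a}{(M+3)\eta}>w_a.\]
Hence $j$ is far from $Q'$. Both cubes are near $s_a$, so $\nm{z-z'}\le(M+2)(h+h')$, and
\[w_af_j(z')\le r^*+\frac{w_a}{w_j}\nm{z-z'}\le(M+3)h+(M+3)(M+2)\eta\,(h+h')\le0.11h'.\]
By (L1), the only site $j'$ of $L(Q')$ has $w_af_{j'}(z')\le e^{100\eta}\cdot0.11h'<h'/4$. This contradicts Type~2. So each site $a$ serves $O(1)$ radii, and by packing $O_d(1)$ cubes per radius. There are $O_d(n)$ cubes of Type~2.
\end{proof}

\end{document}
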